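\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\NN}{\mathscr{N}}
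\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}{\mathrm{an}}
\newcommand{\enh}{\mathsf{E}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\codim}{codim}

\title{Cohomology jump loci in the moduli space of character sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small\textsc{Abstract.} Let $G$ be a connected commutative complex algebraic group with unipotent part $U$. We determine how the de Rham cohomology of an arbitrary holonomic $\DD$-module on $G$ varies when it is twisted by character sheaves. Over each stratum of a finite algebraic stratification of $U^*$, the jump loci are cut out by finitely many translates of linear subspaces of Ribeiro's moduli space $G^\flat$. This extends Schnell's structure theorem from abelian varieties to all connected commutative groups, with no regularity hypothesis. We deduce codimension bounds that detect the standard $t$-structure, and we classify the simple modules whose generic twist has no cohomology. We also extend the torsion theorem of Simpson and Budur--Wang to rank-one connections with arbitrary irregular singularities.
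\end{abstract}

\section{Introduction}

\subsection*{Motivation from generic vanishing}
On a commutative algebraic group over a finite field, the Fourier coefficients of a trace function are computed by the cohomology of twists of a sheaf by characters. Estimating them requires knowing for which characters this cohomology jumps \cite{FFK}. Over the complex numbers, the same question goes back to Green and Lazarsfeld \cite{GrL}. We study its de Rham form.

Let $G$ be a connected commutative algebraic group over $\CC$, written as an extension
\[0\to T\times U\to G\xrightarrow{\ \psi\ }A\to 0\]
of an abelian variety by the product of a torus and a vector group. Ribeiro \cite{Rib26} constructed a group algebraic space $G^\flat$ whose points $\chi$ are the \emph{character sheaves} $\LL_\chi$ on $G$, that is, the multiplicative line bundles with integrable connection. For a bounded complex $M$ of $\DD_G$-modules with holonomic cohomology, we set
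\[\Sigma^i_m(M)=\{\chi\in G^\flat : \dim \HH^i(G,M\otimes\LL_\chi)\geq m\},\qquad \Sigma^i(M)=\Sigma^i_1(M).\]
Following a suggestion of Kr\"amer, Ribeiro calls the subgroups $(G/N)^\flat\subset G^\flat$, for $N\subset G$ a connected subgroup, the \emph{linear subspaces} of $G^\flat$.

When $G$ is an abelian variety, Schnell \cite{Sch}, building on Simpson \cite{Sim}, proved that the loci $\Sigma^i_m(M)$ are finite unions of translates of linear subspaces, and he bounded their codimension; see also \cite{KW}. For \emph{regular} complexes on semiabelian varieties, the corresponding results are due to Budur--Wang \cite{BW20} and Liu--Maxim--Wang \cite{LMW}, after work of Gabber--Loeser \cite{GaL} and Kr\"amer \cite{Kra}. On a torus, Sabbah \cite{Sab92} showed that the Mellin transform of any holonomic module is locally free away from the integer translates of finitely many hyperplanes. For general $G$, generic vanishing and the resulting Tannakian categories are the subject of Ribeiro's thesis \cite{Rib24}, and Podelski \cite{Pod} has since studied the Tannaka groups in the semiabelian case. To our knowledge, the jump loci themselves have not been described for general $G$ and $M$.

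\subsection*{Semilinear subvarieties}
Restriction to $U$ defines a homomorphism $\eps\colon G^\flat\to U^\flat=U^*$, where a linear form $\xi$ corresponds to $(\OO_U,\dd+\dd\xi)$. We call $\eps(\chi)$ the \emph{exponential part} of $\chi$. As soon as $U\neq0$, linear subspaces alone cannot describe the jump loci.

\begin{example*}
If $G=U$, the cohomology of the twists of $M$ consists of the derived fibers of its Fourier transform. Hence every subvariety of $U^*$ occurs as a jump locus. If $G=\Ga\times\Gm$ and $M$ is the direct image of $\OO_{\Gm}$ under $x\mapsto(x,x)$, then $\Sigma^0(M)=\{\chi:\eps(\chi)\neq0\}\cup\{0\}$, which is not even locally closed.
\end{example*}

We will show that algebraic conditions on the exponential part are the only new phenomenon.

\begin{definition*}
A \emph{semilinear subvariety} of $G^\flat$ is a subset
\[S(Z,N,\nu)=\{\chi\in G^\flat : \eps(\chi)\in Z\text{ and }\chi|_N=\nu\},\]
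where $N\subset G$ is a connected subgroup, $\nu\in N^\flat$, and $Z\subset U^*$ is an irreducible locally closed subvariety all of whose points restrict to $\eps(\nu)$ on $U\cap N$.
\end{definition*}

By Proposition~\ref{coordinates}, this is the part lying over $Z$ of a translate of the linear subspace $(G/N)^\flat$.

\subsection*{A structure theorem}

\begin{mainthm}\label{A}
Let $M$ be a holonomic complex on $G$. There is a finite partition of $U^*$ into smooth irreducible locally closed subvarieties with the following property. For every stratum $Z$ and all $i$ and $m$, the set $\Sigma^i_m(M)\cap\eps^{-1}(Z)$ is a finite union of semilinear subvarieties $S(Z,N,\nu)$ with $\Hom(N,\Ga)=0$.
\end{mainthm}

By duality, the same holds for cohomology with compact support. If $G$ is semiabelian, the theorem says that the jump loci of every holonomic complex, regular or not, are finite unions of translates of linear subspaces.

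\begin{proof}[Sketch of the proof]
The exponential part and the monodromy identify $G^\flat$ analytically with $U^*\times\Char(G)$, where $\Char(G)=\Hom(\pi_1(G),\CC^\times)$. We first show that the jump loci are constructible for the algebraic structure of this product. In the direction of $\Char(G)$, we use the irregular Riemann--Hilbert correspondence of D'Agnolo and Kashiwara. In the direction of $U^*$, we deform the exponential part while fixing the monodromy. This deformation is transcendental unless $U$ is a direct factor of $G$. However, its characteristic varieties are algebraic and are bounded independently of the monodromy, and this produces the stratification.

The jump loci are also stable under most automorphisms of $\CC$, acting now through the de Rham algebraic structure. A theorem of Ax and some Hodge theory show that the two properties together force semilinearity. The idea of comparing the Betti and de Rham algebraic structures is due to Simpson \cite{Sim}, and it also underlies \cite{Sch} and \cite{BW20}.
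\end{proof}

\subsection*{Codimension bounds and negligible modules}
For $S=S(Z,N,\nu)$, let $T_N$ and $A_N$ be the toric and abelian parts of $N$, and put
\[\ell(S)=\codim_{U^*} Z+\dim T_N,\qquad a(S)=\dim A_N.\]
Then $\codim S=\ell(S)+2a(S)$. We write $\mathsf{D}^{\geq0}$ and $\mathsf{D}^{\leq0}$ for the standard $t$-structure on holonomic complexes.

\begin{mainthm}\label{B}
Let $M$ be a holonomic complex on $G$.
\begin{enumerate}
\item The complex $M$ lies in $\mathsf{D}^{\geq0}$ if and only if $i\geq-\ell(S)-a(S)$ for every $i$ and every semilinear subvariety $S\subset\Sigma^i(M)$.
\item If $M$ lies in $\mathsf{D}^{\leq0}$, then $i\leq a(S)$ for all such $i$ and $S$.
\end{enumerate}
In particular, a holonomic module satisfies $\codim\Sigma^i(M)\geq\max(-i,2i)$.
\end{mainthm}

Applying the first statement to $M$ and to its dual characterizes modules among holonomic complexes. Theorems~\ref{A} and~\ref{B} also give the shape of the exceptional set in generic vanishing. Outside a hypersurface of $U^*$, it comes from finitely many semiabelian subgroups of $G$ (Corollary~\ref{generic}).

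The Tannakian categories mentioned above are obtained by discarding the \emph{negligible} modules, for which $\HH^*(G,M\otimes\LL_\chi)=0$ when $\chi$ is very general. Say that a module $M$ is \emph{$U$-torsion} if, for every affine open $A_0\subset A$, each section of $M$ over $\psi^{-1}(A_0)$ is killed by a nonzero element of $\Sym(\Lie U)$. For $G=U$, this means that the Fourier transform of $M$ is supported on a hypersurface.

\begin{mainthm}\label{C}
A simple holonomic module $M$ on $G$ is negligible if and only if one of the following holds:
\begin{enumerate}
\item $M$ is $U$-torsion;
\item $M\simeq\LL_\chi\otimes q^*M'$, where $q\colon G\to G/N$ is the quotient by a nonzero semiabelian subgroup, $\chi\in G^\flat$, and $M'$ is a simple holonomic module.
\end{enumerate}
\end{mainthm}

For abelian varieties, this is due to Weissauer in the regular case and to Schnell in general \cite[\S5]{Sch}. For perverse sheaves on tori and on semiabelian varieties, see \cite{GaL,Kra}.

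\subsection*{Irregular connections of rank one}
Let $X$ be a smooth quasi-projective variety. The jump loci of rank-one local systems on $X$ are finite unions of torsion translates of subtori. This was proved by Simpson \cite{Sim} for projective $X$, and by Budur and Wang \cite{BW15} in general. Local systems account only for the regular connections, whereas the group of all rank-one connections is usually infinite-dimensional. Each of its elements has the form $\EE\otimes f^*\LL_\chi$, where $\EE$ has finite order and $f$ maps $X$ to a suitable group $G$ (Lemma~\ref{albanese}). The next theorem therefore covers all rank-one connections.

\begin{mainthm}\label{D}
Let $f\colon X\to G$ be a morphism, and let $\EE$ be a rank-one connection of finite order on $X$. For $M=f_*\EE$, the character sheaves $\nu$ in Theorem~\ref{A} can be taken of finite order. Thus, over each stratum of $U^*$, the locus
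\[\{\chi\in G^\flat:\dim\HH^i(X,\EE\otimes f^*\LL_\chi)\geq m\}\]
is cut out by a finite union of torsion translates of linear subspaces.
\end{mainthm}

Taking for $f$ the Albanese map recovers the theorem of Simpson and Budur--Wang. Corollary~\ref{nojump} gives a consequence specific to irregular connections.

\subsection*{Conventions}
We work over $\CC$, and we identify varieties and $G^\flat$ with their complex points. The group $G^\flat$ is written additively, and all connections are integrable. We put $L=T\times U$ and $B=G/U$. Our reference for $\DD$-modules is \cite{HTT}. We write $f_*$ for the direct image of $\DD$-modules and $f^*$ for the inverse image of the underlying $\OO$-modules. The space $\HH^i(X,M)$ is the $i$-th cohomology of the direct image to a point, and $\HH^i_c(X,M)$ is dual to $\HH^{-i}(X,\mathbb{D}M)$.

\section{Two algebraic structures on the moduli space}

\subsection{Exponential part and monodromy}
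We recall some facts from \cite[\S3]{Rib26}. Let $\Omega_G$ be the space of invariant one-forms on $G$, let $A'$ be the dual abelian variety of $A$, and let $A^\natural$ be the group of line bundles with connection on $A$. The connected algebraic group $K=K_G=(\Omega_G\times A^\natural)/\Omega_A$ is contravariant in $G$ and sits in exact sequences
\begin{equation}\label{K}
0\to\Omega_G\to K\to A'\to0,\qquad 0\to A^\natural\to K\to\Omega_L\to0.
\end{equation}
The homomorphism
\[p\colon K\to G^\flat,\qquad[\omega,\LL]\mapsto(\OO_G,\dd+\omega)\otimes\psi^*\LL\]
is surjective, and its kernel is the character lattice of $T$. Taking the monodromy of horizontal sections gives a holomorphic homomorphism $\mu\colon G^\flat\to\Char(G)$. If $G$ is semiabelian, its character sheaves are regular and $\mu$ is bijective.

We also write $\eps$ and $\mu$ for their composites with $p$. The map $\eps\colon K\to U^*$ is algebraic and surjective, with kernel $K_B$.

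\begin{proposition}\label{coordinates}
The map $(\eps,\mu)\colon G^\flat\to U^*\times\Char(G)$ is an isomorphism of complex Lie groups, and $p$ is a covering map. For every connected subgroup $N\subset G$, the sequence
\[0\to(G/N)^\flat\to G^\flat\to N^\flat\to0\]
is exact.
\end{proposition}

\begin{proof}
The kernel of $\eps$ is the image of $B^\flat$. Since $\pi_1(G)=\pi_1(B)$, it maps bijectively onto $\Char(G)$. Thus $(\eps,\mu)$ is bijective, and $p$ is a surjective homomorphism of Lie groups with countable kernel, hence a covering.

The unipotent parts of $N$ and $G/N$ are $U\cap N$ and $U/(U\cap N)$, and the sequence $0\to\pi_1(N)\to\pi_1(G)\to\pi_1(G/N)\to0$ is exact. The last assertion follows because $(\eps,\mu)$ is functorial.
\end{proof}

\begin{remark}
The last assertion disagrees with the example closing \cite[\S3.2]{Rib26}, where $G=(C\times\Gm)/\mu_p$ for an elliptic curve $C$ and a prime $p$. In that example, the map from the maximal torus of $G$ to $G/C$ is treated as the identity, whereas it is an isogeny of degree $p$.
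\end{remark}

From now on we write points of $G^\flat$ as pairs $(\xi,\rho)$. The connections $\LL_{(0,\rho)}$ are regular, and
\begin{equation}\label{product}
S(Z,N,\nu)=Z\times\{\rho:\rho|_{\pi_1(N)}=\mu(\nu)\}.
\end{equation}
The second factor is a translate of the subtorus $\Char(G/N)$, which has codimension $\dim T_N+2\dim A_N$.

\begin{lemma}\label{additive}\
\begin{enumerate}
\item If $G$ is simply connected, then it is a vector group.
\item If $\Hom(G,\Ga)=0$, then an invariant one-form whose periods vanish is zero.
\item For every connected subgroup $B_0\subset B$, there is a connected subgroup $N\subset G$ with $\Hom(N,\Ga)=0$ and $\pi_1(N)=\pi_1(B_0)$ inside $\pi_1(G)=\pi_1(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rank of $\pi_1(G)$ is $\dim T+2\dim A$, which gives (1). In (2), Grothendieck's comparison theorem shows that the form is $\dd g$ for a regular function $g$ with $g(0)=0$. Invariance of $\dd g$ makes $g$ additive, so $g=0$.

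For (3), let $G_0\subset G$ be the preimage of $B_0$, and let $N$ be the intersection of the kernels of all homomorphisms $G_0\to\Ga$. Then $G_0/N$ is a vector group, so $N$ is connected and $\pi_1(N)=\pi_1(G_0)=\pi_1(B_0)$. If $N'$ is the kernel of a homomorphism $N\to\Ga$, then $G_0/N'$ is unipotent, hence a vector group. Therefore $N'=N$.
\end{proof}

\subsection{Subvarieties that are algebraic for both structures}
We use the following form of a theorem of Ax \cite[Thm.~1]{Ax}.

\begin{theorem}[Ax]\label{ax}
Let $\Gamma$ be a connected analytic subgroup of a commutative complex algebraic group, and let $\mathcal{X}\subset\Gamma$ be an irreducible analytic germ at the identity. Let $\overline{\mathcal{X}}$ be its Zariski closure, and let $J$ be the algebraic subgroup generated by $\overline{\mathcal{X}}$. Then
\[\dim J-\dim(J\cap\Gamma)\leq\dim\overline{\mathcal{X}}-\dim\mathcal{X}.\]
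\end{theorem}

For an abelian variety, the next result is \cite[Thm.~3.1]{Sim}.

\begin{proposition}\label{bialgebraic}
Let $Z\subset U^*$ be an irreducible locally closed subvariety, and let $W\subset\Char(G)$ be an irreducible closed subvariety. Suppose that there is an irreducible locally closed subvariety $V\subset K$ with
\[p(V)\subset Z\times W\qquad\text{and}\qquad\dim V=\dim Z+\dim W.\]
Then $Z\times W=S(Z,N,\nu)$ for a connected subgroup $N$ with $\Hom(N,\Ga)=0$ and some $\nu\in N^\flat$.
\end{proposition}

\begin{proof}
Choose a smooth point of $V$ that maps to a smooth point of $Z\times W$. After a translation, we may assume that this point is the origin. Then $p$ identifies the germs of $V$ and $Z\times W$ at the origin.

\emph{Step 1: $W$ is a subtorus.} Consider the homomorphism
\[\delta\colon K\times\Char(G)\to\Char(G),\qquad(y,\rho)\mapsto\mu(y)\rho^{-1}.\]
We apply Theorem~\ref{ax} to $\Gamma=\ker\delta$ and to the germ $\mathcal{X}$ of the graph of $\mu|_V$. Since $\overline{\mathcal{X}}\subset\overline{V}\times W$, the rank of $\delta|_J$ is at most $\dim W$.

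Let $J_1\supset V$ and $J_2\supset W$ be the two projections of the connected group $J$. The maximal torus of $J$ surjects onto the torus $J_2$. It maps trivially to $K$, which contains no nonzero torus by \eqref{K}. Hence $J=J_1\times J_2$, and the rank of $\delta|_J$ is the dimension of $\dd\mu(\Lie J_1)+\Lie J_2$. It follows that $W=J_2$ and $\mu(J_1)\subset W$.

Identify $\Lie K$ with $U^*\oplus\HH^1(B,\CC)$ by means of $(\eps,\mu)$, and write $\Lie W=E_\CC$ for a subspace $E\subset\HH^1(B,\QQ)$. The Lie algebra of $J_1$ contains the tangent space of $V$, hence contains $0\oplus E_\CC$, and it is contained in $U^*\oplus E_\CC$. So $E_\CC$ is the Lie algebra of the algebraic group $J_0=(J_1\cap K_B)^\circ$.

\emph{Step 2: $E$ is a mixed Hodge substructure.} The weight-one part of $\HH^1(B)$ is $\HH^1(A)$, the quotient is of type $(1,1)$, and $F^1\HH^1(B,\CC)=\Omega_B$. By \eqref{K}, the period lattice of $K_B$ is that of $A^\natural$, namely $\HH^1(A,2\pi i\ZZ)$, and it maps isomorphically onto the period lattice of $A'$.

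Let $A_1\subset A'$ be the image of $J_0$. It corresponds to a Hodge substructure $E_1\subset\HH^1(A,\QQ)$. The kernel of $J_0\to A_1$ is a vector group, so $J_0$ and $A_1$ have the same period lattice, and $E_1\subset E$. Both $E_\CC$ and $E_{1,\CC}$ have image $\Lie A_1$ in $\HH^1(B,\CC)/F^1$. Therefore
\[E_\CC=E_{1,\CC}+(E_\CC\cap F^1).\]
In particular, $(E\cap\HH^1(A,\QQ))/E_1$ is a rational subspace of the weight-one Hodge structure $\HH^1(A,\QQ)/E_1$ that lies in $F^1$, so it vanishes. Thus the weight-one part of $E$ is $E_1$, and $E/E_1$ is of type $(1,1)$ for the induced filtration. This proves the claim.

By Deligne's description of $1$-motives \cite[10.1.3]{Del}, the annihilator of $E$ in $\pi_1(B)$ is $\pi_1(B_0)$ for a connected subgroup $B_0\subset B$. Choosing $N$ as in Lemma~\ref{additive}(3), we obtain $W=\{\rho:\rho|_{\pi_1(N)}=1\}$.

\emph{Step 3: the points of $Z$ vanish on $U\cap N$.} Let $J'$ be the image of $J_1$ under the restriction map $K\to K_N$. It is a connected algebraic group on which $\mu$ is trivial. By Proposition~\ref{coordinates}, the homomorphism $\eps\colon J'\to(U\cap N)^*$ has countable, hence finite, kernel. So $J'$ is affine, and the first sequence in \eqref{K} shows that it is a linear subspace of $\Omega_N$. All periods of all its elements lie in $2\pi i\ZZ$, so they vanish. Lemma~\ref{additive}(2) now gives $J'=0$.

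Since $\eps(V)$ is Zariski dense in $Z$, the points of $Z$ vanish on $U\cap N$. By \eqref{product}, we conclude that $Z\times W=S(Z,N,0)$.
\end{proof}

\section{The structure of the jump loci}

In this section we fix a holonomic complex $M$ on $G$ and write
\[h^i(\xi,\rho)=\dim\HH^i(G,M\otimes\LL_{(\xi,\rho)}).\]
We also fix a smooth projective compactification $j\colon G\to Y$ to which $\psi$ extends, and whose boundary $D$ is a divisor with simple normal crossings. Put $n=\dim G$.

\subsection{Varying the monodromy}
We recall what we need from \cite[\S\S4.7, 4.9, 9.1, 9.4]{DK}. Let $\pi$ and $\tau$ be the projections of $Y\times\RR$ to $Y$ and $\RR$. Call a bounded complex of sheaves $F$ on $Y\times\RR$ \emph{admissible} if its extension by zero to $Y\times\mathbb{P}^1(\RR)$ is $\RR$-constructible and $F$ is unchanged by convolution with $\CC_{\{t\geq0\}}$. Its convolution with the enhanced constant sheaf $\CC^\enh$ is an enhanced ind-sheaf, denoted by $F^\enh$.

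For every holonomic complex $\MM$ on $Y$, the enhanced solution complex $\Sol^\enh(\MM)$ is isomorphic to $F^\enh$ for some admissible $F$. Moreover, $\Sol^\enh$ is compatible with tensor products, with proper direct images, and with the usual solution functor on regular objects. Consequently, for a regular holonomic module $\mathscr{R}$ on $Y$,
\begin{equation}\label{enhanced}
\bigoplus_i\HH^i(Y,\MM\otimes\mathscr{R})^*[i]\otimes\CC^\enh\simeq\bigl(\mathsf{R}\tau_*(F\otimes\pi^{-1}\Sol(\mathscr{R}))\bigr)^\enh[n].
\end{equation}
Finally, the functor $-\otimes\CC^\enh$ is fully faithful on complexes of vector spaces.

\begin{proposition}\label{betti}
For every $\xi\in U^*$, the function $\rho\mapsto h^i(\xi,\rho)$ is upper semicontinuous for the Zariski topology of $\Char(G)$.
\end{proposition}

\begin{proof}
Choose $F$ as above for $\MM=j_*(M\otimes\LL_{(\xi,1)})$, and take $\mathscr{R}=j_*\LL_{(0,\rho)}$. Then $\Sol(\mathscr{R})=j_!\CC_{\rho^{-1}}$, where $\CC_{\rho^{-1}}$ is the local system with monodromy $\rho^{-1}$. Consider the admissible complex
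\[C_\rho=\mathsf{R}\tau_*(F\otimes\pi^{-1}j_!\CC_{\rho^{-1}})\]
on $\RR$. Like any constructible complex on $\RR$ with finitely many singular points, it is a finite sum of shifted constant sheaves on intervals. By admissibility, only intervals $[b,c)$ and $[b,\infty)$ occur. The functor $(-)^\enh$ kills the summands of the first kind and sends those of the second kind to shifts of $\CC^\enh$. So \eqref{enhanced} shows that $h^i(\xi,\rho)$ is the dimension of the stalk of $\mathscr{H}^{n-i}(C_\rho)$ at any sufficiently large $t$.

We can choose $t$ independently of $\rho$. Indeed, take a finite subanalytic Whitney stratification of $Y\times\mathbb{P}^1(\RR)$ adapted to $F$ and to $G\times\RR$. Over some interval $(t_0,\infty)$, the proper map $\tau$ is submersive on every stratum. By Thom's isotopy lemma, every $C_\rho$ is locally constant there. Fixing $t>t_0$ and writing $F_t=F|_{G\times\{t\}}$, we get
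\[h^i(\xi,\rho)=\dim\HH^{n-i}_c(G^\an,F_t\otimes\CC_{\rho^{-1}})\qquad\text{for all }\rho,\]
where the right side is ordinary sheaf cohomology.

Let $\mathbb{L}$ be the tautological local system of free rank-one $\CC[\pi_1(G)]$-modules. A finite triangulation of $Y$ adapted to $D$ and $F_t$ shows that $\mathsf{R}\Gamma_c(G^\an,F_t\otimes\mathbb{L})$ is a perfect complex on $\Char(G)$. Its derived fibers compute the cohomology groups above, and the result follows.
\end{proof}

\subsection{Varying the exponential part}
Cover $A$ by finitely many affine open subsets $A_\lambda$, with preimages $G_\lambda\subset G$ and $Y_\lambda\subset Y$. The $U$-torsor $G/T\to A$ is trivial over $A_\lambda$. A trivialization gives a $U$-equivariant map $u_\lambda\colon G_\lambda\to U$, and we put
\[\varphi_\lambda\colon G_\lambda\times U^*\to\CC,\qquad\varphi_\lambda(g,\xi)=\xi(u_\lambda(g)).\]
The difference $\varphi_\lambda-\varphi_\kappa$ comes from $(A_\lambda\cap A_\kappa)\times U^*$, so it is regular on $(Y_\lambda\cap Y_\kappa)\times U^*$. The sheaves of analytic functions $\OO(*D)\,e^{\varphi_\lambda}$ therefore agree on overlaps. They define an analytic $\DD$-module $\mathscr{P}$ on $Y\times U^*$, which is flat over $\OO$. Its sections are analogues of the classical Baker--Akhiezer functions.

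\begin{lemma}\label{kernel}
The restriction of $\mathscr{P}$ to $Y\times\{\xi\}$ is isomorphic to $(j_*\LL_{(\xi,1)})^\an$.
\end{lemma}

\begin{proof}
Write $\LL_{(\xi,1)}=(\OO_G,\dd+\omega)\otimes\psi^*\LL$ and $\varphi=\varphi_\lambda(-,\xi)$. Decompose $\omega=\omega_1+\omega_2$ with $\omega_1\in\Omega_{G/T}$ and $\omega_2\in\Omega_B$. The closed form $\omega_1-\dd\varphi$ vanishes on vectors tangent to the fibers of $\psi$, so it comes from a regular form on $A_\lambda$. The form $\omega_2$ has logarithmic poles along $D$, because invariant forms on a semiabelian variety are logarithmic at infinity.

Hence, if $v$ is a local frame on $Y_\lambda$ of the pullback of $\LL$, then $\nabla v=(\dd\varphi+\eta)v$ with $\eta$ logarithmic. The monodromy is trivial, so there is a global horizontal frame $w$ on $G^\an$. Write $v=g\,e^{\varphi}w$. The function $g$ is single-valued and satisfies $\dd g/g=\eta$, so it is a unit of $\OO(*D)$. Thus the frame $w$ identifies $(j_*\LL_{(\xi,1)})^\an$ with $\OO(*D)\,e^{\varphi}$ on every chart.
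\end{proof}

\begin{proposition}\label{isomonodromy}
Every irreducible locally closed subvariety $Z\subset U^*$ has a dense Zariski open subset $Z^\circ$ such that $h^i(\xi,\rho)=h^i(\xi',\rho)$ for all $\xi,\xi'\in Z^\circ$, all $\rho\in\Char(G)$, and all $i$.
\end{proposition}

\begin{proof}
We may assume that $Z$ is smooth. For each $\rho$, consider the complex of analytic $\DD$-modules
\[\NN_\rho=\bigl(j_*(M\otimes\LL_{(0,\rho)})\boxtimes\OO_Z\bigr)^\an\otimes\mathscr{P}|_{Y\times Z}\]
on $Y\times Z$. By Lemma~\ref{kernel}, its derived restriction to $Y\times\{\xi\}$ is $(j_*(M\otimes\LL_{(\xi,\rho)}))^\an$. On $Y_\lambda\times Z$, it is the analytification of the algebraic holonomic complex
\[(j\times\mathrm{id})_*\bigl(((M\otimes\LL_{(0,\rho)})\boxtimes\OO_Z)\otimes(\OO,\dd+\dd\varphi_\lambda)\bigr).\]
The functor $(j\times\mathrm{id})_*$ is exact, and $\LL_{(0,\rho)}$ has a logarithmic extension to $Y$. We may therefore apply Lemma~\ref{charvar} to each cohomology module. It gives a conic Lagrangian algebraic subset $\Lambda_\lambda\subset T^*(Y_\lambda\times Z)$ that contains the characteristic variety of $\NN_\rho|_{Y_\lambda\times Z}$ for \emph{every} $\rho$.

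Consider the set
\[\{\zeta\in T^*Z:((y,0),\zeta)\in\Lambda_\lambda\text{ for some }\lambda\text{ and some }y\in Y_\lambda\}.\]
It is constructible and conic. The canonical one-form vanishes on the smooth locus of every subvariety of $\Lambda_\lambda$, so by generic smoothness this set is isotropic. Its dimension is then at most $\dim Z$, and its nonzero covectors lie over a subset of smaller dimension. Let $Z^\circ$ be a dense open subset of $Z$ avoiding that subset.

Over $Z^\circ$, each fiber $Y\times\{\xi\}$ is noncharacteristic for each $\NN_\rho$. The microsupport of $\DR(\NN_\rho)$ is contained in the characteristic variety \cite[Thm.~11.3.3]{KS}. Hence the direct image of $\DR(\NN_\rho)$ under the proper map $Y\times Z^\circ\to Z^\circ$ has locally constant cohomology \cite[Props.~5.4.4 and 5.4.5]{KS}. By proper base change and the Cauchy--Kowalevski--Kashiwara theorem \cite[\S4.3]{HTT}, its stalk at $\xi$ is
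\[\mathsf{R}\Gamma\bigl(Y^\an,\DR(j_*(M\otimes\LL_{(\xi,\rho)}))\bigr)[\dim Z].\]
By GAGA, this computes $\HH^*(G,M\otimes\LL_{(\xi,\rho)})$ up to the shift. Since $Z^\circ$ is connected, the result follows.
\end{proof}

\subsection{Proof of the structure theorem}

\begin{proof}[Proof of Theorem~\ref{A}]
Proposition~\ref{isomonodromy} and noetherian induction give a finite partition of $U^*$ into smooth irreducible locally closed subvarieties, over each of which $h^i(\xi,\rho)$ depends only on $\rho$. Fix a stratum $Z$. By Proposition~\ref{betti},
\begin{equation}\label{components}
\Sigma^i_m(M)\cap\eps^{-1}(Z)=Z\times(W_1\cup\dots\cup W_r),
\end{equation}
where the $W_s$ are the irreducible components of a Zariski closed subset of $\Char(G)$. It suffices to verify the hypothesis of Proposition~\ref{bialgebraic} for each $Z\times W_s$.

Choose a countable algebraically closed subfield $k\subset\CC$ over which $G$, $M$ and $Z$ are defined. Let $K_Z\subset K$ be the preimage of $Z$, and let $\Theta\subset K_Z$ be the preimage of \eqref{components}. The set $\Theta$ is closed in $K_Z$ for the analytic topology. It is also stable under $\Aut(\CC/k)$, because algebraic de Rham cohomology commutes with automorphisms of the base field.

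For $y\in\Theta$, let $V_y$ be the smallest closed $k$-subvariety of $K_Z$ containing $y$. It is irreducible, and the orbit of $y$ under $\Aut(\CC/k)$ is the complement in $V_y$ of countably many proper subvarieties. This orbit is analytically dense in $V_y$, so $V_y\subset\Theta$. Thus $\Theta$ is a countable union of irreducible closed subvarieties of $K_Z$.

Take a point of $\Theta$ above a smooth point of $Z\times W_s$ that lies on no other component. Near this point, $\Theta$ is a manifold of dimension $\dim Z+\dim W_s$. By Baire's theorem, some $V=V_y$ contains a nonempty open subset of this manifold. Being analytically irreducible, $V$ maps into a single component of \eqref{components}, which must be $Z\times W_s$. Hence $\dim V=\dim Z+\dim W_s$, as required.
\end{proof}

\section{Codimension bounds and negligible modules}

\subsection{Detecting the standard $t$-structure}\label{tstructure}
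We rely on the case of abelian varieties \cite[Thms.~2.2 and 4.1]{Sch}.

\begin{theorem}[Schnell]\label{schnell}
Let $Q$ be a holonomic complex on $A$. The loci $\Sigma^i(Q)$ are Zariski closed in $A^\natural$. We have $Q\in\mathsf{D}^{\geq0}$ if and only if $\codim\Sigma^i(Q)\geq-2i$ for all $i$, and $Q\in\mathsf{D}^{\leq0}$ if and only if $\codim\Sigma^i(Q)\geq2i$ for all $i$.
\end{theorem}

Fix a holonomic complex $M$ and finitely many semilinear subvarieties, including those that make up the loci $\Sigma^i(M)$. Choose a countable algebraically closed field $k\subset\CC$ over which $G$, the $A_\lambda$, and $M$ are defined, as well as the data $Z$, $N$, and a lift of $\nu$ to $K_N$ for each of these subvarieties. Let $M_k$ be a model of $M$.

For $y\in K$, we write $\LL_y=\LL_{p(y)}$ and denote by $y_L$ the image of $y$ in $\Omega_L$. Let $e(y)$ be the codimension of the $k$-Zariski closure of $y$ in $K$, and let $\ell(y)$ be that of $y_L$ in $\Omega_L$. The ring $R=\Sym_k(\Lie L)$ is the ring of functions on $\Omega_L$ over $k$. We denote by $\mathfrak{p}(y)\subset R$ the prime ideal of functions vanishing at $-y_L$. Its height is $\ell(y)$.

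\begin{lemma}\label{genericpoint}
Let $S$ be one of the fixed semilinear subvarieties. Every $y\in p^{-1}(S)$ satisfies $e(y)\geq\ell(S)+2a(S)$ and $\ell(y)\geq\ell(S)$. For some $y\in p^{-1}(S)$, both are equalities.
\end{lemma}

\begin{proof}
The lifts of $\nu$ to $K_N$ form a discrete set of $k$-points. So $p^{-1}(S)$ is a disjoint union of $k$-subvarieties that are open and closed in it, and each of their irreducible components $V$ has dimension $\dim S$. By \eqref{product}, the image of $S$ in $L^\flat=U^*\times\Char(T)$ is the product of $Z$ and a translated subtorus of codimension $\dim T_N$. Since $K\to G^\flat$ and $\Omega_L\to L^\flat$ are coverings, the image of $V$ in $\Omega_L$ has codimension $\ell(S)$. This gives the inequalities, with equality when $y$ is generic in $V$ over $k$.
\end{proof}

The ring $R$ acts on the sections of $M_k$ through invariant vector fields.

\begin{lemma}\label{koszul}
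Let $y\in K$ and $Q=\psi_*(M\otimes\LL_y)$. If $M\in\mathsf{D}^{\leq0}$, then $Q\in\mathsf{D}^{\leq0}$. If $M\in\mathsf{D}^{\geq0}$, then $Q\in\mathsf{D}^{\geq-\ell(y)}$, and $\mathscr{H}^{-\ell(y)}(Q)\neq0$ if and only if $\mathfrak{p}(y)$ is an associated prime of one of the $R$-modules $\Gamma(G_\lambda,\mathscr{H}^0(M_k))$.
\end{lemma}

\begin{proof}
Write $y=[\omega,\LL]$ and $\mathfrak{p}=\mathfrak{p}(y)$. The morphism $\psi$ is affine, and its relative tangent bundle is trivialized by $\Lie L$. Up to tensoring with $\LL$, the relative de Rham complex computing $Q$ over $A_\lambda$ is therefore the Koszul complex of the operators $v+\omega(v)$, for $v$ in a basis of $\Lie L$. In other words, it is
\[\Gamma(G_\lambda,M_k)\otimes^{\mathsf{L}}_R\CC\simeq\bigl(\Gamma(G_\lambda,M_k)_{\mathfrak{p}}\otimes^{\mathsf{L}}_{R_\mathfrak{p}}\kappa(\mathfrak{p})\bigr)\otimes_{\kappa(\mathfrak{p})}\CC,\]
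where $R\to\CC$ is evaluation at $-y_L$. Resolving $\kappa(\mathfrak{p})$ by the Koszul complex on a regular system of $\ell(y)$ parameters gives the bounds. For $M\in\mathsf{D}^{\geq0}$, it also identifies the cohomology in degree $-\ell(y)$ with an extension of scalars of $\Hom(\kappa(\mathfrak{p}),\Gamma(G_\lambda,\mathscr{H}^0(M_k))_\mathfrak{p})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Given $y\in K$, let $k_1\subset\CC$ be the algebraic closure of $k(y_L)$. Choose $y_1\in K(k_1)$ above $y_L$, and write $y=y_1+y_2$ with $y_2\in A^\natural$. The $k_1$-Zariski closure of $y_2$ has codimension $e(y)-\ell(y)$ in $A^\natural$. The complex $Q=\psi_*(M\otimes\LL_{y_1})$ and its jump loci are defined over $k_1$. By the projection formula, $p(y)\in\Sigma^i(M)$ if and only if $y_2\in\Sigma^i(Q)$.

Let $S\subset\Sigma^i(M)$ be semilinear. We may include it among the fixed subvarieties and choose $y$ giving equalities in Lemma~\ref{genericpoint}. Then
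\begin{equation}\label{codimQ}
\codim\Sigma^i(Q)\leq e(y)-\ell(y)=2a(S).
\end{equation}
By Lemma~\ref{koszul} and Theorem~\ref{schnell}, the left side is at least $2i$ if $M\in\mathsf{D}^{\leq0}$, and at least $-2(i+\ell(S))$ if $M\in\mathsf{D}^{\geq0}$. This proves (2) and one direction of (1).

Conversely, suppose that the lowest nonzero cohomology module of $M$ lies in degree $c<0$. Choose an associated prime $\mathfrak{p}$ of a nonzero module $\Gamma(G_\lambda,\mathscr{H}^c(M_k))$, and let $\ell$ be its height. Choose $y_L\in\Omega_L$ such that $\mathfrak{p}$ is the ideal of $-y_L$, and define $k_1$, $y_1$ and $Q$ as above. Lemma~\ref{koszul} gives $\mathscr{H}^{c-\ell}(Q)\neq0$, so $Q\notin\mathsf{D}^{\geq-\ell}$. By Theorem~\ref{schnell}, some $\Sigma^i(Q)$ has a component of codimension less than $-2(i+\ell)$.

Let $y_2$ be a generic point of this component over $k_1$, and put $y=y_1+y_2$. Then $p(y)\in\Sigma^i(M)$ and $2i<-e(y)-\ell(y)$. By Theorem~\ref{A}, the point $p(y)$ lies on one of the fixed subvarieties $S\subset\Sigma^i(M)$. Lemma~\ref{genericpoint} yields $i<-\ell(S)-a(S)$, which completes the proof of (1).

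The last assertion follows from (1), (2), and Theorem~\ref{A}.
\end{proof}

\begin{corollary}\label{generic}
Let $M$ be a holonomic module on $G$. There are a dense open subset $Z\subset U^*$, finitely many nonzero semiabelian subgroups $N_s\subset G$, and points $\nu_s\in N_s^\flat$ such that
\[\HH^i(G,M\otimes\LL_\chi)=\HH^i_c(G,M\otimes\LL_\chi)=0\qquad\text{for }i\neq0\]
whenever $\eps(\chi)\in Z$ and $\chi|_{N_s}\neq\nu_s$ for all $s$.
\end{corollary}

\begin{proof}
Let $Z$ be the open stratum in Theorem~\ref{A}. For a semilinear subvariety $S(Z,N,\nu)$, all points of $Z$ have the same restriction to $U\cap N$. Hence $U\cap N=0$, and $N$ is semiabelian. By Theorem~\ref{B}, the case $N=0$ occurs only for $i=0$. To handle compact supports, apply the same argument to $\mathbb{D}M$ and $-\chi$.
\end{proof}

For instance, the universal vector extension of an abelian variety has no nonzero semiabelian subgroup. On such a group, a generic exponential part guarantees vanishing for \emph{every} monodromy.

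\subsection{Negligible modules}
The adjunction argument below follows Schnell's treatment of abelian varieties \cite[\S5]{Sch}.

\begin{proof}[Proof of Theorem~\ref{C}]
We keep the notation of Subsection~\ref{tstructure}. If $M$ is $U$-torsion, then so is $M_k$. For $y$ generic over $k$ we have $\mathfrak{p}(y)=0$, and the formula in the proof of Lemma~\ref{koszul} gives $\psi_*(M\otimes\LL_y)=0$. So $M$ is negligible.

Next, a nontrivial character sheaf on a semiabelian variety $N$ has no cohomology, since it is regular with nontrivial monodromy and $N$ has the homotopy type of a compact torus. By base change, $q_*\LL_{\chi'}=0$ whenever $\chi'|_N\neq0$. The projection formula then shows that the modules in (2) are negligible.

Conversely, let $M$ be simple and negligible. Since $M\in\mathsf{D}^{\geq0}$ and $M[1]\notin\mathsf{D}^{\geq0}$, Theorem~\ref{B} provides a semilinear subvariety
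\[S=S(Z,N,\nu)\subset\Sigma^i(M)\qquad\text{with}\qquad i=-\ell(S)-a(S),\]
which we include among the fixed ones. As $M$ is negligible, either $Z$ is not dense in $U^*$ or $N\neq0$.

Suppose that $Z$ is not dense, and take $y$ and $Q$ as in \eqref{codimQ}. If $Q$ were in $\mathsf{D}^{\geq1-\ell(S)}$, Theorem~\ref{schnell} would give $\codim\Sigma^i(Q)\geq2a(S)+2$, contradicting \eqref{codimQ}. By Lemma~\ref{koszul}, the ideal $\mathfrak{p}(y)$ is therefore an associated prime of some $\Gamma(G_\lambda,M_k)$. It contains a nonzero $P\in\Sym(\Lie U)$ vanishing on $-Z$, so $M$ has a nonzero section that is torsion over $\Sym(\Lie U)$.

The torsion sections form a $\DD_G$-submodule. Indeed, every $P\in\Sym(\Lie U)$ commutes with $\OO_A$ and with invariant vector fields. Moreover, $\operatorname{ad}(P)^r(g)=0$ for $g\in\OO(G_\lambda)$ and large $r$, so $Pv=0$ implies $P^r(gv)=0$. Since $M$ is simple, it is $U$-torsion.

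Suppose now that $Z$ is dense and $N\neq0$. Then $U\cap N=0$, so $N$ is semiabelian and $i=-\dim N$. Choose $\chi_0\in S$, and put $Q'=q_*(M\otimes\LL_{\chi_0})$, which lies in $\mathsf{D}^{\geq i}$. By the projection formula, $\Sigma^i(Q')$ contains $S-\chi_0$, which is a semilinear subvariety of codimension zero in $(G/N)^\flat$. Theorem~\ref{B} shows that $Q'\notin\mathsf{D}^{\geq i+1}$, so $\mathscr{H}^{i}(Q')$ has a simple submodule $M'$. By adjunction, we get a nonzero map $q^*M'\to M\otimes\LL_{\chi_0}$. Its source is simple, because $q$ is smooth and surjective with connected fibers. Hence this map is an isomorphism.
\end{proof}

\section{Torsion for irregular connections}

Let $X$, $f$ and $\EE$ be as in Theorem~\ref{D}. As in \cite{Sim} and \cite{BW15}, we deduce torsion from transcendence theory.

\subsection{Algebraicity of the monodromy}

\begin{lemma}\label{rational}
For every $\xi\in U^*$, the closed subsets
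\[\{\rho\in\Char(G):\dim\HH^i(X,\EE\otimes f^*\LL_{(\xi,\rho)})\geq m\}\]
are defined over $\Qbar$.
\end{lemma}

\begin{proof}
Choose a smooth projective compactification $\overline{X}$, with simple normal crossings boundary, such that $f$ extends to a map $\overline{X}\to Y$. The rational functions $\phi_\lambda=\xi\circ u_\lambda\circ f$ differ by regular functions on the overlaps of their charts. So the fractional ideals $\OO+\OO\phi_\lambda$ glue, and the result is trivial on $X$. After blowing up in the boundary, we may assume that it is invertible. Near each point, $\phi_\lambda$ is then either regular or a unit divided by a monomial. By Lemma~\ref{kernel}, the meromorphic extension of $\EE\otimes f^*\LL_{(\xi,\rho)}$ is locally the tensor product of $(\OO,\dd+\dd\phi_\lambda)$ and a regular connection.

Let $\widetilde{X}$ be the real oriented blow-up of $\overline{X}$ along the boundary components. For a connection of the local form above, algebraic de Rham cohomology is the cohomology of the sheaf of horizontal sections with moderate growth on $\widetilde{X}$; see \cite[Ch.~8]{Sab13} and \cite{Hien}. Let $\Xi\subset\widetilde{X}$ be the closed set of points above the poles of the $\phi_\lambda$ at which $\operatorname{Re}(\phi_\lambda/|\phi_\lambda|)\leq0$. Nonzero horizontal sections have moderate growth exactly near the points outside $\Xi$.

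Up to a shift, we are thus computing the cohomology of the pair $(\widetilde{X},\Xi)$ with coefficients in the tensor product of $f^{-1}\CC_\rho$ and a fixed local system of finite order. The pair is independent of $\rho$ and admits a finite triangulation. The resulting cochain complex is given by matrices with entries in $\Qbar[\pi_1(G)]$, which proves the lemma.
\end{proof}

\subsection{A criterion for torsion}
We use the analytic subgroup theorem in the following form \cite{Wus}; see also \cite[Ch.~6]{HW}.

\begin{theorem}[W\"ustholz]\label{wustholz}
Let $P$ be a connected commutative algebraic group over $\Qbar$, and let $v\in\Lie P_\CC$ satisfy $\exp(v)\in P(\Qbar)$. Then the smallest subspace of $\Lie P_\CC$ that contains $v$ and is defined over $\Qbar$ is the Lie algebra of an algebraic subgroup.
\end{theorem}

\begin{proposition}\label{torsion}
Let $N$ be a connected commutative algebraic group with $\Hom(N,\Ga)=0$, and let $\nu\in N^\flat$. Suppose that for every $\sigma\in\Aut(\CC)$, the monodromy of the conjugate character sheaf $\nu^\sigma$ on $N^\sigma$ takes algebraic values. Then $\nu$ has finite order.
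\end{proposition}

\begin{proof}
Suppose first that $N$ and $\nu$ are defined over $\Qbar$. In this case we only use that $\mu(\nu)$ takes algebraic values. The complement of the zero section in $\LL_\nu$ is a commutative extension $P$ of $N$ by $\Gm$, and the connection is given by a splitting $s\colon\Lie N\to\Lie P$. Both are defined over $\Qbar$. For $\gamma\in\pi_1(N)\subset\Lie N$, the path $t\mapsto\exp(t\,s(\gamma))$ is horizontal. Hence
\[\exp(s(\gamma))=\mu(\nu)(\gamma)\in\Gm(\Qbar).\]

Applying Theorem~\ref{wustholz} to generators of $\pi_1(N)$, we find a connected algebraic subgroup $J\subset P$ with
\[s(\pi_1(N))\subset\Lie J\subset s(\Lie N).\]
The first inclusion shows that the cokernel of $J\to N$ is simply connected. It is a vector group by Lemma~\ref{additive}(1), so it vanishes. By the second inclusion, $J\to N$ is an isogeny, and $J\hookrightarrow P$ is a horizontal trivialization of the pullback of $\LL_\nu$. Multiplication by some positive integer on $N$ factors through this isogeny, so $\nu$ has finite order.

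In general, spread $(N,\nu)$ out to a family $(N_b,\nu_b)$ over a smooth connected $\Qbar$-variety, so that $(N,\nu)$ is the fiber at a complex point $b_0$ that is generic over $\Qbar$. We may assume that the family of groups is an extension of an abelian scheme by a constant product of a torus and a vector group $U_N$. The group $\Hom(N_b,\Ga)$ is the kernel of the classifying map $U_N^*\to\HH^1(A_{N_b},\OO)$, where the target is coherent cohomology. After shrinking the base, this kernel vanishes for all $b$.

On a small ball around $b_0$, the fundamental groups are constant and $b\mapsto\mu(\nu_b)$ is holomorphic. At every point that is generic over $\Qbar$, the fiber is a conjugate of $(N,\nu)$, so $\mu(\nu_b)$ takes algebraic values. The remaining points lie on countably many proper analytic subsets. By Baire's theorem, $\mu(\nu_b)$ is constant on the ball.

The first case now shows that $\nu_b$ has finite order at every $\Qbar$-point of the ball. Hence the constant monodromy has finite order, and $\eps(\nu_b)=0$ at these points. They are dense, so $\eps(\nu)=0$. By Proposition~\ref{coordinates}, $\nu$ has finite order.
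\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
By the projection formula, $\HH^i(G,f_*\EE\otimes\LL_\chi)=\HH^i(X,\EE\otimes f^*\LL_\chi)$. Write the components in \eqref{components} as $S(Z,N_s,\nu_s)$ with $\Hom(N_s,\Ga)=0$, and fix $\xi\in Z$.

An automorphism $\sigma$ of $\CC$ induces a bijection $G^\flat\to(G^\sigma)^\flat$. It commutes with restriction to subgroups, and it carries the jump loci of $(X,f,\EE)$ to those of $(X^\sigma,f^\sigma,\EE^\sigma)$. So the fiber over $\xi^\sigma$ of the conjugate locus is the union of the translated subtori
\[\{\rho\in\Char(G^\sigma):\rho|_{\pi_1(N_s^\sigma)}=\mu(\nu_s^\sigma)\}.\]
None of them contains another, since this was true before conjugation. They are thus the irreducible components of the fiber, and Lemma~\ref{rational} shows that they are defined over $\Qbar$. Hence $\mu(\nu_s^\sigma)$ takes algebraic values for every $\sigma$, and $\nu_s$ has finite order by Proposition~\ref{torsion}.

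Finally, $(G/N_s)^\flat$ is divisible, so the exact sequence of Proposition~\ref{coordinates} allows us to lift $\nu_s$ to a torsion point of $G^\flat$.
\end{proof}

Theorem~\ref{D} shows that irregular singularities can prevent the cohomology from jumping at all.

\begin{corollary}\label{nojump}
Let $X$ be a smooth connected quasi-projective variety whose semiabelian Albanese variety $\operatorname{alb}\colon X\to A$ is a simple abelian variety. Let $\LL$ be a rank-one connection on $X$ that is not the tensor product of a regular connection and $(\OO_X,\dd+\dd g)$ for any $g\in\OO(X)$. Then $\dim\HH^i(X,\LL\otimes\operatorname{alb}^*\mathscr{R})$ is independent of $\mathscr{R}\in A^\natural$ for every $i$.
\end{corollary}

\begin{proof}
By Lemma~\ref{albanese}, we can write $\LL=\EE\otimes f^*\LL_\chi$, where $G$ is an extension of $A$ by $\Ga$ and $f$ lifts $\operatorname{alb}$. The hypothesis on $\LL$ implies that the extension is nonsplit and that $\xi=\eps(\chi)\neq0$. Since $A$ is simple, the only connected subgroups $N\subset G$ with $\Hom(N,\Ga)=0$ are $0$ and $G$. Torsion points of $G^\flat$ have zero exponential part. So every semilinear subvariety in Theorem~\ref{D} that meets $\eps^{-1}(\xi)$ has $N=0$, and it contains this whole fiber.
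\end{proof}

\appendix
\section{Two lemmas on meromorphic connections}

The results of this appendix are essentially known, and we prove them in the form used above. The first goes back to Ginzburg \cite{Gin} for regular modules; see \cite{Mai} for more precise statements without regularity.

\begin{lemma}\label{charvar}
Let $D$ be a simple normal crossings divisor in a smooth variety $Y$, and let $j\colon Y\setminus D\to Y$ be the inclusion. Let $M$ be a holonomic module on $Y\setminus D$, and let $\mathscr{R}$ be the restriction of a line bundle with logarithmic connection on $(Y,D)$. Then the characteristic varieties satisfy $\Ch(j_*(M\otimes\mathscr{R}))\subset\Ch(j_*M)$.
\end{lemma}

\begin{proof}
Locally, $\mathscr{R}=(\OO,\dd+\eta+\sum\alpha_r\,\dd x_r/x_r)$, where $\eta$ is closed and regular, the $\alpha_r$ are constants, and the $x_r$ define the components of $D$. Twisting by $\eta$ does not change characteristic varieties. By induction, it suffices to show that $\Ch(\MM g^\alpha)\subset\Ch(\MM)$ when $Y$ is affine, $\alpha\in\CC$, and $g$ is a function acting bijectively on a holonomic module $\MM$.

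Let $\MM_0$ be a coherent $\OO$-submodule generating $\MM$. The modules $\NN_r=\DD[s]\MM_0g^{s-r}$ form an increasing exhaustive filtration of $\MM[s]g^s$. By the existence of $b$-functions, there is a nonzero polynomial $b$ such that $b(s-r)$ kills $\NN_r/\NN_{r-1}$. So if $\operatorname{Re}\beta\ll0$, then $s-\beta$ acts bijectively on $\MM[s]g^s/\NN_0$, and
\[\NN_0/(s-\beta)\NN_0\simeq\MM g^\beta.\]
The right side depends only on $\beta$ modulo $\ZZ$.

Give $\NN_0$ a good filtration with $s$ in degree zero, and let $\Lambda\subset T^*Y\times\mathbb{A}^1$ be the support of $\operatorname{gr}\NN_0$. For all but finitely many $\beta$, the element $s-\beta$ is a nonzerodivisor on $\operatorname{gr}\NN_0$, and then the fiber $\Lambda_\beta$ equals $\Ch(\NN_0/(s-\beta)\NN_0)$. In particular, $\Lambda_{-r}=\Ch(\MM)$ for all large integers $r$. Every component of $\Lambda$ that dominates $\mathbb{A}^1$ is therefore contained in $\Ch(\MM)\times\mathbb{A}^1$. For large $r$, we conclude that $\Ch(\MM g^\alpha)=\Lambda_{\alpha-r}\subset\Ch(\MM)$.
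\end{proof}

The second lemma is a variant of the classical fact that closed one-forms are pullbacks of invariant forms on commutative groups \cite{FW}.

\begin{lemma}\label{albanese}
Let $X$ be a smooth connected quasi-projective variety with semiabelian Albanese map $\operatorname{alb}\colon X\to B$. Every rank-one connection on $X$ has the form $\EE\otimes f^*\LL_\chi$, where $\EE$ has finite order, $G$ is an extension of $B$ by $\Ga$, the map $f\colon X\to G$ lifts $\operatorname{alb}$, and $\chi\in G^\flat$.
\end{lemma}

\begin{proof}
Let $\LL$ be the connection. Since $\pi_1(B)$ is the quotient of $\HH_1(X,\ZZ)$ by its torsion, the monodromy of $\LL$ is that of $\EE\otimes\operatorname{alb}^*\LL_{\chi'}$ for some $\EE$ of finite order and some $\chi'\in B^\flat$. We may thus assume that $\LL$ has trivial monodromy, and identify $\LL^\an$ with $(\OO,\dd)$.

Let $\overline{X}$ be a smooth projective compactification with simple normal crossings boundary $D$. Its Albanese variety is the abelian part $A$ of $B$. Analytically locally, a closed one-form with poles along $D$ is the sum of a logarithmic form and the differential of a meromorphic function. So the meromorphic extension of $\LL$ is locally $\OO(*D)\,e^{\phi_\lambda}$, with $\phi_\lambda$ a section of $\OO(*D)$. The functions $e^{\phi_\lambda-\phi_\kappa}$ are meromorphic, so the differences $\phi_\lambda-\phi_\kappa$ are holomorphic. They define a class in the coherent cohomology group
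\[\HH^1(\overline{X},\OO)=\HH^1(A,\OO)=\operatorname{Ext}^1(A,\Ga).\]

Let $G_1$ be the corresponding extension, with local fiber coordinates $u_\lambda$. After refining the cover and adding holomorphic functions to the $\phi_\lambda$, the cocycle $\phi_\lambda-\phi_\kappa$ is the pullback of $u_\lambda-u_\kappa$. The equations $u_\lambda\circ f_1=\phi_\lambda$ then define a lift $f_1\colon X\to G_1$ of $X\to A$. It is meromorphic on $\overline{X}$, hence algebraic.

Let $\xi$ be the identity of $\Ga$. By Lemma~\ref{kernel}, the connections $\LL$ and $f_1^*\LL_{(\xi,1)}$ have isomorphic analytic meromorphic extensions, so they are isomorphic by GAGA. It remains to take $G=B\times_AG_1$ and $f=(\operatorname{alb},f_1)$.
\end{proof}

\end{document}
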